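\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\mathrm{i}\partial\bar{\partial}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Gluing WQAC-CY Metrics By The Maximum Principle]{Gluing Warped-QAC Calabi-Yau Metrics By The Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yan's gluing theorem for collapsing warped-QAC Calabi-Yau metrics on the hypersurfaces $P(x)+Q(z)=0$ in $\CC^{n+2}$, $n\geq 2$, including the existence and uniqueness of these metrics. The proof rests on one estimate that is uniform in $Q$, which we obtain from two explicit barriers. No parametrix is needed, and the numerical constraints of the original theorem disappear.
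\end{abstract}

\maketitle

\section{Introduction and background}

This paper aims at a simple explanation of what happens to a fibred Calabi-Yau metric when its singular fibers collide more slowly than its fibers shrink.

A compact Calabi-Yau manifold that collapses along a holomorphic fibration is semi-Ricci-flat to leading order near the smooth fibers \cite{To10}. At a node of a $K3$ fibration this picture fails, and Li \cite{Li19b} showed that the missing piece is a complete Calabi-Yau metric on $\CC^3$ with singular tangent cone at infinity. Such metrics were constructed in \cite{Li19a,CR21,Sz19}. Far out, they resemble a flat base carrying asymptotically conical fibers of varying size, and for this reason they are called \textbf{warped QAC} (see also \cite{CR23}).

Li conjectured in \cite{Li19b} how these metrics break up on the affine quadric as its two singular fibers separate. Yan \cite{Yan} proved this for a large class of hypersurfaces. He inverts the Laplacian on four kinds of model space, patches the inverses in doubly weighted H\"older spaces, and applies a fixed point theorem. The metrics being glued come from another parametrix and the Tian-Yau-Hein method. Here we prove the same theorem without inverting the Laplacian of any of the metrics involved.

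The setting is as follows. Let $n\geq 2$, and let $P$ be a polynomial on $\CC^{n+1}$ with $P(\lambda\cdot x)=\lambda^pP(x)$, where $\lambda\cdot x=(\lambda^{w_1}x_1,\dots,\lambda^{w_{n+1}}x_{n+1})$ and $w_j>0$. Write $V_a=\{P=a\}$. We assume that $V_0$ has an isolated singularity and carries a Calabi-Yau cone metric $\ddb r^2$ with $r(\lambda\cdot x)=|\lambda|r(x)$. For a polynomial $Q$ of degree $q\geq 1$ with simple roots, consider the smooth hypersurface
\[
X=X_Q:\ P(x)+Q(z)=0,\qquad \pi:X\to\CC,\quad \pi(x,z)=z .
\]
Let $\Phi(x)$ be the homogeneous function of degree $2$ whose restriction to each $V_a$ is the potential of its asymptotically conical Calabi-Yau metric. We write $\omega_{SRF}$ for a real $(1,1)$-form that agrees with $\ddb\Phi$ on each fiber (see Remark \ref{R_SRF}), and $\rho$ for a function comparable at infinity to $|z|+r$. The first result provides the metrics.

\begin{theorem}\label{Thm_1}
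If $q<p$, then $X$ carries a complete warped QAC Calabi-Yau form $\ddb\phi$, asymptotic to $\pi^*\omega_\CC+\omega_{SRF}$, with tangent cone $\CC\times V_0$ at infinity. Its potential satisfies $\phi-|z|^2-\Phi=O(\rho^\delta)$ for some $\delta<2q/p$. Any other solution of the same Monge-Amp\`ere equation that differs from $\phi$ by $O(\rho^{\delta'})$, with $\delta'<2$, defines the same form.
\end{theorem}

\begin{remark}
The uniqueness class contains that of \cite[Theorem 2.2]{Yan}, so these are the metrics considered there.
\end{remark}

Now let the roots gather in $d$ clusters. Fix distinct points $s_1,\dots,s_d\in\CC$ and, for each $i$, distinct points $s_{i,1},\dots,s_{i,q_i}\in\CC$. Put $q=\sum q_i$ and $\theta_i=\frac{p-q}{p-q_i}$. For $a_t\in\CC$ with $|a_t|=t\to\infty$, define
\[
X_t':\ P(x)+\prod_{i=1}^d\prod_{j=1}^{q_i}\big(z-s_i-a_t^{-\theta_i}s_{i,j}\big)=0 .
\]
The model for the $i$-th cluster is $X_i=X_{Q_i}$, where
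\[
Q_i(z)=\prod_{l\neq i}(s_i-s_l)^{q_l}\prod_{j=1}^{q_i}(z-s_{i,j}).
\]
Let $\omega_i=\ddb\phi_i$ be its Calabi-Yau form from Theorem \ref{Thm_1}. The main result is the following.

\begin{theorem}\label{Thm_2}
Suppose $q<p$. For large $t$, let $\omega_t$ be the unique Calabi-Yau form on $X_t'$ approximated, in the sense of Theorem \ref{Thm_1}, by
\[
\pi^*\omega_\CC+t^{2(q-p)/p}\omega_{SRF}.
\]
Then $\omega_t$ is obtained by gluing: there is $\nu>0$ such that, on all of $X_t'$ and in every scale-invariant $C^k$ norm, $\omega_t$ is within $O(t^{-\nu})$ of the form made by grafting the $(X_i,t^{-2\theta_i}\omega_i)$ into the semi-Ricci-flat form.

In particular, there are open sets $U_{i,t}\subset X_t'$, cut out by neighborhoods shrinking to $S_i=(0,s_i)$, and biholomorphisms $F_{i,t}$ from $U_{i,t}$ onto open sets exhausting $X_i$, such that $(F_{i,t}^{-1})^*(t^{2\theta_i}\omega_t)\to\omega_i$ smoothly on compact sets.
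\end{theorem}

\begin{remark}
This is \cite[Theorem 1.7]{Yan} without its extra hypotheses, namely $p>2q_i$ and an inequality between the largest and smallest $q_i$. The technical statements \cite[Theorems 2.2 and 4.8]{Yan} also record particular exponents in weighted norms, which the fixed point argument has to balance. We obtain positive rates, but we neither need nor reprove those particular exponents.
\end{remark}

\begin{example}
Take $P=\sum x_j^2$, so that $p=\frac{2n}{n-1}$, and take the two simple roots $\pm1$. When the fiber metrics are multiplied by $t^{-2/n}$, a copy of the warped QAC metric on $\CC^{n+1}$ appears at each node, at length scale $t^{-2/(n+1)}$. This is the situation of Li's conjecture.
\end{example}

Our method comes from the regularity theory for singular K\"ahler metrics. Sz\'ekelyhidi \cite{Sz20} and Chiu-Sz\'ekelyhidi \cite{CS23} compare two potentials at successively smaller scales and discard pluriharmonic functions at each step. They use Savin's theorem away from the singular set and a non-concentration estimate near it. Proposition \ref{P_Decay} is an elementary case of their decay estimates, and the uniqueness in Theorem \ref{Thm_1} is a case of \cite[Theorem 1.3]{CS23}. Replacing an approximate solution by the solution of a Dirichlet problem is the classical device of Campanato and Caffarelli.

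Liu \cite{Liu26} has recently used solutions on expanding domains, with harmonic corrections, to construct Calabi-Yau metrics with far more general tangent cones. That is the closest precedent for our existence proof. Its main theorem does not address the semi-Ricci-flat asymptotics or the dependence on $Q$. What we add is that, for the hypersurfaces $X_Q$, explicit barriers make the scheme short and uniform in $Q$, and that this uniformity yields the gluing theorem.

\subsection*{Guide to the proof}
\begin{enumerate}
\item Section \ref{S_2} contains all the analysis. One chart describes the approximate solution in every region (Lemma \ref{L_Ansatz}). A logarithmic barrier shows that Dirichlet solutions stay close to it (Lemma \ref{L_Dirichlet}). A quadratic barrier shows that the difference of two solutions decays towards smaller scales (Proposition \ref{P_Decay}). Iteration gives Theorem \ref{Thm_Uniform}.
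\item Section \ref{S_3} writes down the maps $F_{i,t}$ and the glued potential.
\item Section \ref{S_4} deduces the gluing theorem from Section \ref{S_2}.
\item Section \ref{S_5} records the consequence for nested clusters.
\end{enumerate}

\subsection*{Notation}
We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ if also $b\lesssim a$. Unless we say otherwise, constants depend only on the cone and on the number of derivatives, and \emph{not on $Q$}. Complex powers are taken with a chosen logarithm.

\section{Construction of the warped QAC-CY metrics}\label{S_2}

Define holomorphic volume forms by $\Omega_a\wedge dP=dx$ on $V_a$ and $\Omega_X\wedge d(P+Q)=dx\wedge dz$ on $X$. The Calabi-Yau condition on the cone is $(\ddb r^2)^n=c_0\,\II^{n^2}\Omega_0\wedge\overline{\Omega}_0$ with $c_0$ constant. It implies $w_j>1$ and $p>2$ \cite[\S2]{Sz19}. Set
\[
\MA(f)=\frac{(\ddb f)^{n+1}}{(n+1)c_0\,\II^{(n+1)^2}\Omega_X\wedge\overline{\Omega}_X}.
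\]
A \emph{solution} is a smooth strictly plurisubharmonic function with $\MA=1$. We call $f$ a \emph{subsolution} at a point if $\ddb f>0$ and $\MA(f)>1$ there, and a \emph{supersolution} if $\MA(f)<1$ or $\ddb f$ is not positive definite. If $\phi$ is a solution, then $\phi-f$ has no local minimum where $f$ is a subsolution, and no local maximum where $f$ is a supersolution.

Extend $r$ to a smooth positive function on $\CC^{n+1}\setminus0$ with the same homogeneity. Besides standard elliptic estimates, we quote four results.

\begin{enumerate}
\item[(F1)] (Conlon-Hein \cite[Theorem 2.1]{CH13}; see \cite[\S2]{Sz19}.) There are $c>0$ and a smooth strictly plurisubharmonic $\varphi$ on $V_1$ with $(\ddb\varphi)^n=c_0\,\II^{n^2}\Omega_1\wedge\overline{\Omega}_1$ and $|\nabla^k(\varphi-r^2)|\lesssim r^{-c-k}$.
\item[(F2)] (Hein-Sun \cite[Proposition 2.9, Theorem 2.14]{HS17}.) Let $\beta<2$. If $v$ and all $r^k|\nabla^k\Delta v|$ are bounded on $\{0<r<1\}\subset V_0$, then $v$ is a finite sum of homogeneous harmonic functions with degrees in $[0,2)$, plus $O(r^\beta)$. The constants depend only on $\beta$ and the assumed bounds. These harmonic functions are pluriharmonic, and hence, as $V_0$ is normal, real parts of homogeneous polynomials.
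\item[(F3)] (Guan-Li \cite[Theorem 1.1]{GL10}.) If $W\Subset X$ has a smooth strictly plurisubharmonic defining function, then any smooth boundary values are attained by a solution in $C^\infty(\overline W)$. (The subsolution required in \cite{GL10} is an extension of the boundary values plus a large multiple of the defining function.)
\item[(F4)] (Savin \cite[Theorem 1.1]{Sa07}, followed by Schauder estimates.) Let $v$ range over a $C^\infty$-bounded, uniformly strictly plurisubharmonic family of solutions of $\det(v_{j\bar k})=\mathrm{const}$ on a polydisc. If $f$ is another solution and $\sup|f-v|$ is small enough, then $\|f-v\|_{C^k}\lesssim\sup|f-v|$ on the half-size polydisc.
\end{enumerate}

By the maximum principle $\varphi$ is unique. So we may define $\Phi(\lambda\cdot x)=|\lambda|^2\varphi(x)$ for $x\in V_1$, and $\Phi=r^2$ on $V_0$. We decrease $c$ so that $c\leq\min(2/p,p-2)$, and put
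\[
\gamma=\frac c2,\qquad \delta=\frac{2q}p-\gamma\Big(1-\frac qp\Big)\in\Big(0,\frac{2q}p\Big).
\]
We also arrange that $\delta\notin\{1,w_1,\dots,w_{n+1}\}$ for each integer $1\leq q<p$.

Let $R(x)$ equal $1$ on the unit sphere, with $R(\lambda\cdot x)=|\lambda|R(x)$. The Levi form of $\log R$ vanishes along the orbits and is positive on the complex tangent spaces of the sphere. So on $\CC^{n+1}\setminus0$ it is semipositive of rank $n$, and $\ddb R^2>0$. Norms and derivatives on $X\setminus\{x=0\}$ refer to
\[
\hat\omega=\ddb(|z|^2+R^2).
\]

Write $Q=c_Q\prod_j(z-z_j)$, and fix a smooth cutoff $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The approximate solution is
\begin{equation}\label{E_psi}
\psi=|z|^2+r^2+\chi\Big(R^2\sum_j|z-z_j|^{-2}\Big)\,G,\qquad G=\Phi-r^2 .
\end{equation}
It is continuous on $X$ and smooth off the finite set $X\cap\{x=0\}$.

We work on the cylinders $B_s(z_0)=X\cap\{|z-z_0|<s,\ R<s\}$, and write $B_s=B_s(0)$. Let $\HH$ be the span of $1$ and of the real and imaginary parts of $z$ and of those $x_j$ with $w_j<2$. Its elements are pluriharmonic. Put
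\[
[u]_{z_0,s}=\min_{h\in\HH}\ \sup_{B_s(z_0)}|u-h|,\qquad [u]_s=[u]_{0,s}.
\]
The size of the vanishing cycles over a disc, and the error we allow there, are
\[
\ell(z,s)=\Big(|c_Q|\prod_j(|z-z_j|+s)\Big)^{1/p},\qquad \mu(z,s)=\ell(z,s)^{2+\gamma}s^{-\gamma}.
\]
Clearly $|Q|\leq\ell(z,s)^p$ on the disc of radius $s$ about $z$, and $\ell(z',s)\leq\ell(z,s+|z-z'|)$. For $\tau\leq1$,
\begin{equation}\label{E_Doubling}
\ell(z,\tau s)\geq\tau^{q/p}\ell(z,s),\qquad \mu(z,\tau s)\geq\tau^\delta\mu(z,s).
\end{equation}
In particular $\ell(z,s)/s$ decreases to $0$ as $s$ increases. At a point $(x,z)\in X$ with $x\neq 0$, set
\[
D=\min_j|z-z_j|,\qquad \rho=R+D,\qquad \eps=\ell(z,\rho)/\rho,\qquad m=\rho^2\eps^{2+c}.
\]
For fixed $Q$ we have $\rho\approx|z|+R$ and $\eps\approx\rho^{q/p-1}$ outside a compact set.

The maps $(x,z)\mapsto(\lambda\cdot x,\lambda(z-z_0))$ replace $Q$ by another polynomial of the same degree. They multiply $R,D,\rho,\ell$ by $|\lambda|$. They multiply $\psi$ and solutions by $|\lambda|^2$, once we subtract $|z|^2-|z-z_0|^2\in\HH$ from all of them. We use these maps to \emph{normalize} a cylinder to $B_1$, or a point to $z=0$, $R=1$.

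Theorem \ref{Thm_1} is contained in the following uniform statement.

\begin{theorem}\label{Thm_Uniform}
There is $\eps_1>0$, depending only on the cone, such that for every $Q$ with simple roots and $1\leq q<p$ there is a solution $\phi=\phi_Q$ on $X$ with these properties.
\begin{enumerate}
\item[(i)] $[\phi-\psi]_{z_0,s}\lesssim\mu(z_0,s)$ whenever $\ell(z_0,s)\leq\eps_1s$.
\item[(ii)] $R^k|\nabla^k\ddb(\phi-\psi)|\lesssim\eps^\gamma$ at every point where $\eps\leq\eps_1$.
\item[(iii)] Outside a compact set, $|\nabla^k(\phi-\psi)|\leq C_{k,Q}\,\rho^\delta R^{-k}$. The metric is complete, with tangent cone $\CC\times V_0$ at infinity.
\item[(iv)] If $v$ is a solution on $X$ and $v-\phi=O(\rho^{\delta'})$ at infinity for some $\delta'<2$, then $v-\phi$ is pluriharmonic.
\end{enumerate}
\end{theorem}

\subsection{Local geometry of the approximate solution}

Call a point \emph{good} if $\eps\leq\eps_0$, where $\eps_0$ is a small constant fixed in this subsection.

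\begin{lemma}\label{L_Weights}
At a good point, $\ell(z,\rho)\lesssim R$, and so $m/R^2\lesssim\eps^c$. At every point of $B_s(z_0)$ with $x\neq 0$, we have $m\lesssim\ell(z_0,s)^{2+c}s^{-c}$.
\end{lemma}

\begin{proof}
If $D\geq R$, then $\ell(z,\rho)\leq3|Q(z)|^{1/p}=3|P(x)|^{1/p}\lesssim R$. If $D<R$, then $\ell(z,\rho)\leq2\eps R$. This proves the first claim.

For the second, recall that $m=\ell(z,\rho)^{2+c}\rho^{-c}$. If $\rho>2s$, then $D>R$ and $\ell(z,\rho)\leq3|Q(z)|^{1/p}\leq3\ell(z_0,s)$, which suffices. If $\rho\leq2s$, the factor of the nearest root gives $\ell(z,\rho)^p\leq(\rho/s)\,\ell(z,2s)^p$. Now use $(2+c)/p\geq c$ and $\ell(z,2s)\leq3\ell(z_0,s)$.
\end{proof}

Near any point of the sphere $R=1$ we can complete $a=P$ to holomorphic coordinates $(y,a)$, $y\in\CC^n$, with $dy\wedge da=dx$. Fix finitely many such charts, and $\kappa<1/10$, so that each point of the sphere is the center of a polydisc of radius $2\kappa$ in one of them, on which $|R-1|<1/10$. On $X$ we have $a=-Q(z)$. Hence $(y,z)$ are coordinates on $X$, $\Omega_X=-dy\wedge dz$, and $\MA(f)$ is a fixed multiple of $\det(f_{j\bar k})$.

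Given a point $\pt\in X$ with $x\neq0$, normalize it, let $(y_0,a_0)$ be its coordinates, and put
\[
U_\pt=\{|y-y_0|<\kappa,\ |z|<\kappa\},\qquad \psi_\pt=|z|^2+\Phi(y,a_0).
\]
Thus $\psi_\pt$ is an \emph{exact} solution. It is the potential of the product of the flat base with the fiber through $\pt$.

\begin{lemma}\label{L_Ansatz}
On $X\setminus\{x=0\}$ we have
\begin{equation}\label{E_Crude}
\big|\psi-|z|^2-\Phi\big|\lesssim m,\qquad |\ddb\psi|\lesssim1,\qquad \MA(|z|^2+R^2)\gtrsim1 .
\end{equation}
If $\pt$ is good, then in normalized coordinates $\|\psi-\psi_\pt\|_{C^k(U_\pt)}\lesssim(m/R^2)(\pt)$.
\end{lemma}

\begin{proof}
Normalize the point, and write $\ell=\ell(0,\rho)$. By (F1) and scaling, $G$ and its $y$-derivatives are $O(|a|^{(2+c)/p})$. Euler's relation reads $ZG=\bar ZG=G$, where
\[
Z=\sum w_jx_j\p_{x_j}=p\,a\p_a+\sum Z_j(y,a)\p_{y_j}.
\]
By induction, the same bound therefore holds after applying any number of $a\p_a$ and $\bar a\p_{\bar a}$. The $j$-th derivative of $\log Q$ is $O(D^{-j})$. So a derivative of $G(y,-Q(z))$ that includes $j$ differentiations in $z,\bar z$ is
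\begin{equation}\label{E_G}
O\big(|Q(z)|^{(2+c)/p}D^{-j}\big).
\end{equation}

The cutoff in \eqref{E_psi} has bounded derivatives in $(x,z)$. It vanishes unless $D\gtrsim R$, and it equals $1$ if $D\geq\sqrt q\,R$. With \eqref{E_G}, this gives the first two bounds in \eqref{E_Crude}. The third holds because $\hat\omega$ dominates a multiple of the Euclidean form in $(y,z)$.

Now let $\pt$ be good, so that $\ell\lesssim1\leq\rho$. By Cauchy's estimate, $Q(z)-Q(0)$ is $O(\ell^p/\rho)=O(m)$ in $C^k(|z|\leq\kappa)$. As $m\lesssim\eps_0^c$, the set $U_\pt$ lies in the chart, and $r^2(y,-Q(z))-r^2(y,a_0)=O(m)$ in $C^k$. It remains to bound $\chi G(y,-Q(z))-G(y,a_0)$.

If $D\geq2\sqrt q+1$, then $\chi=1$ on $U_\pt$, and by \eqref{E_G} the difference is $O(\ell^{2+c}/D)=O(m)$. Otherwise $\rho\approx1$, and each of the two terms is $O(\ell^{2+c})=O(m)$.
\end{proof}

The proof shows that $a\mapsto\Phi(\cdot,a)$ is continuous into every $C^k$. So the models $\psi_\pt$ form a family to which (F4) applies. For small $\eps_0$ it follows that, at good points,
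\begin{equation}\label{E_Good}
\ddb\psi\approx\hat\omega,\qquad |\MA(\psi)-1|\leq\min(Cm/R^2,\tfrac12).
\end{equation}
Moreover, (F4) and Lemma \ref{L_Ansatz} give the following.

\begin{lemma}\label{L_Reg}
There is $\eta_0>0$ such that, if $\pt$ is good and $\phi$ is a solution on $U_\pt$ with $|\phi-\psi|\leq\eta R(\pt)^2$ for some $\eta\leq\eta_0$, then in normalized coordinates
\[
\|\phi-\psi\|_{C^k(\frac12U_\pt)}+\|\phi-\psi_\pt\|_{C^k(\frac12U_\pt)}\lesssim\eta+(m/R^2)(\pt).
\]
\end{lemma}

\begin{remark}\label{R_SRF}
A cutoff is needed in \eqref{E_psi} because $\Phi$ may fail to be $C^1$ across $V_0$. For the quadric with $n=2$ it is a multiple of $(|x|^2+|P|)^{1/2}$; compare \cite{Li19a}. For $\omega_{SRF}$ one can take the fiberwise form $\ddb\Phi$, extended by zero on the $\hat\omega$-normal directions. Lemma \ref{L_Ansatz} and its proof show that $\ddb\psi=\pi^*\omega_\CC+\omega_{SRF}+O(\eps^c)$. Together with Theorem \ref{Thm_Uniform}(ii), they show that the metric near a distant point $(x,z)$ is modeled on $g_\CC+|Q(z)|^{2/p}g_{V_1}$, or on $\CC\times V_0$ if $Q(z)=0$. This is the warped QAC property in the sense used in \cite{Yan}.
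\end{remark}

At the remaining points we use Bochner's formula: if $\omega$ is Ricci-flat and $f$ is holomorphic, then $|df|^2_\omega=\operatorname{tr}_\omega(\II\,df\wedge d\bar f)$ is subharmonic.

\begin{lemma}\label{L_Core}
Let $W\Subset X$ be fixed. Consider Ricci-flat K\"ahler forms $\omega=\ddb\phi$ on $\overline W$ such that $\phi$ is uniformly bounded and $\log\MA(\phi)$ is uniformly bounded in $C^\infty$. If the forms $\omega$ are uniformly positive on $\p W$, then they are uniformly positive on $W$, and the $\phi$ are locally uniformly bounded in $C^\infty(W)$.
\end{lemma}

\begin{proof}
The function $\operatorname{tr}_\omega\omega_{\mathrm{Euc}}=|dz|_\omega^2+\sum|dx_j|_\omega^2$ is subharmonic, which gives the lower bound. The volume form then bounds $\omega$ from above, and the Evans-Krylov and Schauder estimates do the rest.
\end{proof}

\subsection{The Dirichlet problem}

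A normalized cylinder $B_1$ lies in the intersection $W$ of $X$ with a Euclidean ball of radius between $2$ and $3$, and $W\subset B_3$. For a generic radius, $\p W$ is smooth and avoids $\{x=0\}$, and (F3) applies.

\begin{lemma}\label{L_Dirichlet}
If $\ell(z_0,s)/s$ is small enough, there is a solution $v$ on $B_s(z_0)$ with $|v-\psi|\leq\mu(z_0,s)$.
\end{lemma}

\begin{proof}
Normalize the cylinder, and let $v$ be the solution on $W$ with $v=\psi$ on $\p W$. Put $M=\ell(0,1)^{2+c}$, so that $m\lesssim M$ on $W$ by Lemma \ref{L_Weights}. The barrier is
\[
b=\log(R^2+M)+\sum_j\log(R^2+|z-z_j|^2+M).
\]
For each of $f=R^2$ and $f=R^2+|z-z_j|^2$, the function $\log f$ is plurisubharmonic, and
\begin{equation}\label{E_Log}
\ddb\log(f+M)=\frac{M\,\ddb f+f^2\,\ddb\log f}{(f+M)^2}.
\end{equation}
Let $f_\pm=\psi\pm KM(b+\alpha\log R)$ with $\alpha>0$. We claim that, for a large uniform $K$, $f_+$ is a subsolution and $f_-$ is a supersolution on $W\setminus\{x=0\}$.

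At a good point, let $E=M/(R^2+M)$. By \eqref{E_Good}, $|\MA(\psi)-1|\leq\min(CE,\frac12)$. Let $T$ be the trace of the semipositive form $\ddb(f_+-\psi)$ with respect to $\ddb\psi$. Then $T\gtrsim KE$ by \eqref{E_Log} with $f=R^2$. Indeed, if $R^2\leq M$ we use the first term. If $R^2\geq M$ we use the second: $\ddb\log R$ has a one-dimensional kernel and $n\geq2$, so its trace along the fiber is $\gtrsim R^{-2}$. Hence, for large $K$,
\[
\MA(f_+)\geq(1+T)\MA(\psi)>1,\qquad \MA(f_-)\leq e^{-T}\MA(\psi)<1,
\]
the latter provided that $\ddb f_->0$.

At any other point, $\rho^2\lesssim m\lesssim M$. The term of $b$ belonging to the nearest root then gives $\ddb(f_+-\psi)\gtrsim K\hat\omega$, and the claim follows from \eqref{E_Crude}.

At the points with $x=0$ we have $f_\pm\to\mp\infty$. So the minimum of $v-f_+$ and the maximum of $v-f_-$ are attained on $\p W$. Letting $\alpha\to0$,
\[
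|v-\psi|\leq KM\operatorname{osc}_Wb\lesssim M|\log M|.
\]
Since $c>\gamma$, this is at most $\ell(0,1)^{2+\gamma}$ when $\ell(0,1)$ is small.
\end{proof}

\subsection{Decay of differences}

We begin with the linear statement on the cone; compare \cite[\S2]{Sz20}.

\begin{lemma}\label{L_Cone}
Let $1<\beta<2$, and let $u$ be harmonic with $|u|\leq1$ on $\{|z|<1,\ 0<R<1\}\subset\CC\times V_0$. Then $|u-h|\leq C_\beta(|z|+R)^\beta$ for some $h\in\HH$ with coefficients bounded by $C_\beta$.
\end{lemma}

\begin{proof}
Bounded subharmonic functions on the regular part obey the maximum principle, since we may add a small multiple of the subharmonic function $\log r$. Suppose that $v$ is harmonic and that $v$ and $\nabla_zv$ are bounded on the ball where $\zeta=s^2-|z|^2-r^2>0$, with $s\leq 1$. The components of $\nabla_zv$ are harmonic, so $\zeta^2|\nabla_zv|^2+Av^2$ is subharmonic for a large constant $A$. Thus $\zeta|\nabla_zv|\lesssim\sup|v|$.

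Apply this repeatedly to mollifications of $u$ in $z$. We find that the $z$-derivatives of $u$ of order at most $3$ are uniformly bounded on a smaller ball. They are harmonic, so they also satisfy the scale-invariant interior estimates.

Since $\Delta_{V_0}=-\Delta_z$ on harmonic functions, (F2) applies to $u(\cdot,0)$ and $\nabla_zu(\cdot,0)$. As all $w_j>1$, it gives $u(x,0)=h_0(x)+O(r^\beta)$ with $h_0\in\HH$, and $\nabla_zu(x,0)=\mathrm{const}+O(r)$. Taylor's formula in $z$ finishes the proof.
\end{proof}

\begin{prop}\label{P_Decay}
For each $\beta<2$ there are $\tau,\eta\in(0,1)$ with the following property. Let $\ell=\ell(z_0,s)\leq\eta s$, and let $\phi_1,\phi_2$ be solutions on $B_s(z_0)$ with
\[
[\phi_1-\psi]_{z_0,s}\leq\eta\ell^2,\qquad [\phi_2-\phi_1]_{z_0,s}\leq\eta s^2 .
\]
Then $[\phi_2-\phi_1]_{z_0,\tau s}\leq\frac12\tau^\beta[\phi_2-\phi_1]_{z_0,s}$.
\end{prop}

\begin{proof}
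Fix $\beta'<2$ with $\beta'>\max(\beta,1)$, and a number $\tau\leq1/10$ to be determined. Suppose there is a sequence of normalized counterexamples with $\eta\to0$. We suppress the index, and $o(1)$ refers to this sequence. After subtracting elements of $\HH$, we have on $B_1$
\[
|\phi_1-\psi|\leq\eta\ell^2,\qquad \phi_2-\phi_1=\alpha u,\qquad |u|\leq1,\qquad 0<\alpha=[\phi_2-\phi_1]_1\leq\eta .
\]
Since $|G|\lesssim|Q|^{2/p}\leq\ell^2$, we have $\phi_1=|z|^2+r^2+o(1)$ uniformly.

\emph{Step 1: away from $x=0$.} By Lemma \ref{L_Weights}, $\eps\to0$ wherever $\rho$ is bounded below. So by Lemma \ref{L_Reg}, both $\phi_1$ and $\phi_2$ converge smoothly to $|z|^2+r^2$ on compact subsets of the regular part of the unit cylinder in $\CC\times V_0$. Subtracting their equations gives a linear equation for $u$, whose operator converges smoothly to the Laplacian of the cone. Along a subsequence, $u$ therefore converges to a harmonic function. Lemma \ref{L_Cone} gives $h\in\HH$, and $C_1$ independent of $\tau$, with
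\begin{equation}\label{E_Away}
|u-h|\leq C_1\ \text{ on }B_1,\qquad |u-h|\leq C_1\tau^{\beta'}+o(1)\ \text{ on }\overline B_{2\tau}\cap\{R\geq\tau^2\}.
\end{equation}

\emph{Step 2: a gradient bound.} Let $\omega_1=\ddb\phi_1$. Choose $s'\in[\frac12,\frac34]$ such that the circle $|z|=s'$ has distance $\gtrsim1$ from the roots of $Q$. On this circle $|Q|\gtrsim\ell^p$. So on all of $\p B_{s'}$ we have $\rho\gtrsim1$ and $R\gtrsim\ell$. There, $\eps\to0$ and $|\phi_1-\psi|\lesssim\eta R^2$, and Lemma \ref{L_Reg} gives $|dz|^2_{\omega_1}\to1$. By Bochner's formula, eventually $|dz|^2_{\omega_1}\leq2$ on $B_{1/2}$.

\emph{Step 3: near $x=0$.} For $|z'|\leq\tau$, consider the thin cylinder $N=X\cap\{|z-z'|<\tau,\ R<\tau^2\}$ and the barrier
\[
b=\tfrac14|z-z'|^2+|z|^2-\phi_1+C_2\tau^4,
\]
where $2r^2\leq C_2R^2$. On $\overline N$ we eventually have $0\leq b-\frac14|z-z'|^2\leq2C_2\tau^4$. So by \eqref{E_Away},
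\begin{equation}\label{E_Thin}
|u-h|\leq C_1\tau^{\beta'}+o(1)+4C_1\tau^{-2}b\qquad\text{on }\p N .
\end{equation}
Since $\ddb b=\frac54\II\,dz\wedge d\bar z-\omega_1$, for real $\xi$ we have
\[
\MA(\phi_1+\xi b)=(1-\xi)^n\big(1-\xi+\tfrac54\xi|dz|_{\omega_1}^2\big).
\]
The derivative at $\xi=0$ is at most $\frac52-(n+1)<0$. Taking $\xi=4C_1\tau^{-2}\alpha=o(1)$, we see that $\phi_1+\xi b$ is a supersolution and $\phi_1-\xi b$ is a subsolution. Comparing them with the solution $\phi_2-\alpha h=\phi_1+\alpha(u-h)$ shows that \eqref{E_Thin} holds throughout $N$.

On the fiber $z=z'$ we have $b\leq2C_2\tau^4$. As $z'$ was arbitrary, this and \eqref{E_Away} give
\[
\sup_{B_\tau}|u-h|\leq C_1\tau^{\beta'}+8C_1C_2\tau^2+o(1).
\]
If $\tau$ was chosen small enough, the right side is eventually below $\frac12\tau^\beta$. This is a contradiction.
\end{proof}

\subsection{Passing to a complete Calabi-Yau metric}

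\begin{proof}[Proof of Theorem \ref{Thm_Uniform}(i)--(iii)]
For large $S$, let $v_S$ be the solution on $B_S$ given by Lemma \ref{L_Dirichlet}.

\emph{Step 1: iteration.} Take $\tau,\eta$ from Proposition \ref{P_Decay} with $\beta=\delta$, and put $A=27+2\tau^{-\delta}$. Fix $z_0$ with $|z_0|\leq S/2$, and write $\mu(s)=\mu(z_0,s)$. Since $\ell(0,S)\leq3\ell(z_0,S/2)$, the inequality
\begin{equation}\label{E_Induct}
[v_S-\psi]_{z_0,s}\leq A\mu(s)
\end{equation}
holds for $s=S/2$. Suppose it holds for some $s$ with $\ell(z_0,s)\leq\eps_1s$. Let $v$ be the solution on $B_s(z_0)$ given by Lemma \ref{L_Dirichlet}. Then
\[
[v-\psi]_{z_0,s}\leq\eps_1^\gamma\ell(z_0,s)^2,\qquad [v_S-v]_{z_0,s}\leq(A+1)\mu(s)\leq(A+1)\eps_1^2s^2 .
\]
If $\eps_1$ is small, Proposition \ref{P_Decay} applies to $\phi_1=v$ and $\phi_2=v_S$. With \eqref{E_Doubling}, it gives
\[
[v_S-\psi]_{z_0,\tau s}\leq\tfrac12\tau^\delta(A+1)\mu(s)+\mu(s)\leq\big(\tfrac12(A+1)+\tau^{-\delta}\big)\mu(\tau s)\leq A\mu(\tau s).
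\]
By induction, \eqref{E_Induct} holds, with $A\tau^{-\delta}$ in place of $A$, for all $s\leq S/2$ such that $\ell(z_0,s)\leq\eps_1s$.

\emph{Step 2: the limit.} In this step constants may depend on $Q$, but not on $S$. Fix a large $s_*$. By Step 1, $[v_S-\psi]_s\lesssim s^\delta$ for $s_*\leq s\leq S/2$. Let $h_j\in\HH$ attain the minimum for $s=2^js_*$.

Large normalized cylinders are close to the unit cylinder of the cone, on which the functions spanning $\HH$ are linearly independent. So a basis function of weight $w$ has coefficient $O(2^{j(\delta-w)})$ in $h_{j+1}-h_j$. Define $h$ by taking its terms of weight $w<\delta$ from $h_0$, and those of weight $w>\delta$ from the last $h_j$. Summing geometric series,
\[
|v_S-h-\psi|\lesssim s^\delta\quad\text{on }B_s,\qquad s_*\leq s\leq S/4 .
\]

Outside a fixed compact set all points are good, $m\lesssim\rho^\delta$, and $R^2\gtrsim\rho^{2q/p}\gg\rho^\delta$ by Lemma \ref{L_Weights}. There Lemma \ref{L_Reg} gives the estimate in (iii) for $v_S-h$, on regions that exhaust the end as $S\to\infty$. Lemma \ref{L_Core} gives bounds on the compact set. Hence a subsequence of $v_S-h$ converges smoothly to a solution $\phi$ on $X$. It satisfies (i) and the estimate in (iii).

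\emph{Step 3: the metric.} Let $\pt=(x,z)$ have $\eps\leq\eps_1$. Then $U_\pt\subset B_{2\rho}(z)$, and by (i) and Lemma \ref{L_Weights},
\[
[\phi-\psi]_{z,2\rho}\lesssim\ell(z,\rho)^2\eps^\gamma\lesssim R^2\eps^\gamma .
\]
For small $\eps_1$, Lemma \ref{L_Reg} gives (ii).

In particular $\omega=\ddb\phi$ is comparable to $\hat\omega$ outside a compact set, so it is complete. Its blow-downs converge smoothly to $\CC\times V_0$ away from $x=0$. In a blow-down, the tube $\{R\leq s\}$ has fibers of diameter $O(s)+o(1)$ over bounded sets, because $V_1$ is connected and asymptotically conical. It contains no short cuts, because $|dz|_\omega^2$ is subharmonic and tends to $1$ at infinity, and so is at most $1$. Letting $s\to0$ shows that the tangent cone is $\CC\times V_0$.
\end{proof}

Uniqueness and gluing both follow from the next statement.

\begin{lemma}\label{L_Stable}
Fix $Q$, $A>0$ and $0<\delta'<\beta<2$. There are $s_*$ and $C$ such that every solution $v$ on $B_S$ with $[v-\phi_Q]_S\leq AS^{\delta'}$ satisfies
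\[
[v-\phi_Q]_s\leq Cs^\beta S^{\delta'-\beta}\qquad\text{for }s_*\leq s\leq S .
\]
\end{lemma}

\begin{proof}
Take $\tau,\eta$ from Proposition \ref{P_Decay}. If $s_*$ is large and $s_*\leq s\leq S$, then $\ell(0,s)\leq\eta s$, and $[\phi_Q-\psi]_s\leq\eta\ell(0,s)^2$ by (i). Also $As^\beta S^{\delta'-\beta}\leq As^{\delta'}\leq\eta s^2$. So the proposition applies to $\phi_1=\phi_Q$ and $\phi_2=v$ successively at the radii $S,\tau S,\tau^2S,\dots$, down to $s_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Uniform}(iv)]
We may assume $\delta'>0$. Letting $S\to\infty$ in Lemma \ref{L_Stable} gives $[v-\phi]_s=0$ for all large $s$.
\end{proof}

\section{Metric ansatz for the colliding family}\label{S_3}

From now on, constants may depend on the data of the family, but not on $t$. The exponent $\nu>0$ may decrease from line to line, and is independent of $t$ and $k$.

As in \cite{Yan}, the map $x\mapsto a_t^{(q-p)/p}\cdot x$ identifies $X_t'$ with $X_t=X_{Q_t}$, where
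\[
Q_t(z)=a_t^{q-p}\prod_{i,j}\big(z-s_i-a_t^{-\theta_i}s_{i,j}\big).
\]
It pulls $|z|^2+\Phi$ back to $|z|^2+t^{2(q-p)/p}\Phi$. So $\omega_t=\ddb\phi_t$ with $\phi_t=\phi_{Q_t}$. Let $\psi_t$ and $\psi_i$ be the approximate solutions \eqref{E_psi} on $X_t$ and $X_i$, and let $\delta_i$ be the exponent $\delta$ for the degree $q_i$.

Choose any $\sigma_i\in(0,\theta_i)$, and put $\sigma=\min\sigma_i$ and $U_{i,t}=B_{4t^{-\sigma_i}}(s_i)\subset X_t$. On $U_{i,t}$,
\[
g(z):=\prod_{l\neq i}\prod_{j=1}^{q_l}\frac{z-s_l-a_t^{-\theta_l}s_{l,j}}{s_i-s_l}=1+O(t^{-\sigma}).
\]
Since $q-p-\theta_iq_i=-\theta_ip$, we have $Q_t(z)=a_t^{-\theta_ip}g(z)\,Q_i\big(a_t^{\theta_i}(z-s_i)\big)$. Therefore
\[
F_{i,t}(x,z)=\big((a_t^{\theta_i}g(z)^{-1/p})\cdot x,\ a_t^{\theta_i}(z-s_i)\big)
\]
maps $U_{i,t}$ biholomorphically onto an open subset of $X_i$. These subsets exhaust $X_i$, because $\sigma_i<\theta_i$.

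With $\chi_i=\chi\big(t^{2\sigma_i}(|z-s_i|^2+R^2)\big)$, the glued potential is
\[
\phi_t^\#=\psi_t+\sum_i\chi_i\Big(t^{-2\theta_i}F_{i,t}^*\phi_i+|z|^2-|z-s_i|^2-\psi_t\Big).
\]
It is smooth on $X_t$, since one of the $\chi_i$ equals $1$ near each point with $x=0$.

On $U_{i,t}$ we use \emph{bubble coordinates}: we translate $s_i$ to $0$, dilate by $a_t^{\theta_i}$, and rescale potentials as in Section \ref{S_2}. Then $X_t=\{P+gQ_i=0\}$ and $F_{i,t}(x,z)=(g^{-1/p}\cdot x,z)$. We use this map to regard $U_{i,t}$ as a subset of $X_i$, so that $\phi_t^\#=\psi_t+\chi_i(\phi_i-\psi_t)$.

\begin{lemma}\label{L_Compare}
Outside $\bigcup_iU_{i,t}$ we have $\eps=O(t^{-\nu})$. On $U_{i,t}$, in bubble coordinates, the following hold.
\begin{enumerate}
\item[(a)] The functions $R,\rho,\eps$ of $X_t$ are comparable to those of $X_i$. Where $\rho\geq1$, we have $\eps\approx\rho^{q_i/p-1}$. For $1\leq s\leq4t^{\theta_i-\sigma_i}$, both hypersurfaces have $\ell(0,s)\approx s^{q_i/p}$ and $\mu(0,s)\approx s^{\delta_i}$.
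\item[(b)] With respect to the volume form of $X_i$, $\MA(\phi_t)=|g|^{2n/p}=1+O(t^{-\sigma})$.
\item[(c)] $|\phi_i-\psi_t|\lesssim(1+\rho)^{\delta_i}+t^{-\sigma}R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a point outside $\bigcup U_{l,t}$ whose nearest root lies in the $i$-th cluster. Then $\rho\gtrsim t^{-\sigma_i}$. If $\rho\leq1$, then $\eps^p\lesssim t^{q-p}\rho^{q_i-p}=(t^{\theta_i}\rho)^{q_i-p}$. If $\rho\geq1$, then $\eps^p\lesssim t^{q-p}$. This proves the first claim.

In bubble coordinates, the roots of $gQ_i$ are those of $Q_i$ together with roots at distance $\approx t^{\theta_i}$. The latter change $\ell$ by a factor $\approx1$ on the scales in question, which gives (a).

The fiberwise dilation by $g^{1/p}$ multiplies $\Omega_a$ by $g^{n/p}$, which gives (b). It multiplies $\Phi$ by $|g|^{2/p}$. By Lemma \ref{L_Weights} and (a), $m\lesssim(1+\rho)^{\delta_i}$ on both hypersurfaces. So (c) follows from the first bound in \eqref{E_Crude}, used on both, and Theorem \ref{Thm_Uniform}(iii) for $X_i$.
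\end{proof}

\section{The gluing theorem}\label{S_4}

In the original coordinates of $X_t$, let $R_t=\max(R,t^{-\theta_i})$ on $U_{i,t}$, and $R_t=R$ elsewhere.

\begin{theorem}\label{Thm_Glue}
For large $t$ the form $\omega_t^\#=\ddb\phi_t^\#$ is K\"ahler. There is $\nu>0$ such that, for every $k$,
\[
\sup_{X_t}R_t^k\,\big|\nabla^k(\omega_t-\omega_t^\#)\big|\leq C_kt^{-\nu},
\]
where the norm and connection are those of $\omega_t^\#$.
\end{theorem}

\begin{proof}
Outside $\bigcup U_{i,t}$ we have $\phi_t^\#=\psi_t$, and the estimate follows from Theorem \ref{Thm_Uniform}(ii) and Lemma \ref{L_Compare}. So we work on $U_{i,t}$, in bubble coordinates. We shall use interpolation: a function that is bounded in every $C^k$ on a chart, and is $O(t^{-\nu})$ in $C^0$, is $O(t^{-\nu/2})$ in every $C^k$ on a smaller chart.

Fix $\beta\in(\delta_i,2)$, and put
\[
S=t^{\frac13\min(\sigma,\,\theta_i-\sigma_i)},\qquad L=S^{(\beta-\delta_i)/4}.
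\]

\emph{The neck $\rho\geq L$.} Here $\eps=O(t^{-\nu})$. So $\omega_t-\ddb\psi_t$ satisfies the required estimate by Theorem \ref{Thm_Uniform}(ii). Since $R^2\gtrsim\rho^{2q_i/p}$ and $\delta_i<2q_i/p$, Lemma \ref{L_Compare}(c) gives
\[
|\phi_t^\#-\psi_t|=|\chi_i(\phi_i-\psi_t)|\lesssim t^{-\nu}R^2 .
\]
In the normalized charts $U_\pt$, the functions $\chi_i$, $\psi_t$ and $\phi_i$ are bounded in every $C^k$, by Lemma \ref{L_Ansatz} and Theorem \ref{Thm_Uniform}(iii). The charts of $X_t$ and $X_i$ may be used interchangeably, as the transition maps are bounded and holomorphic. Interpolation now gives the estimate for $\omega_t^\#-\ddb\psi_t$.

\emph{The core $\rho\leq L$.} Here $\omega_t^\#=\omega_i$. By Theorem \ref{Thm_Uniform}(i) for $X_t$, we can add a pluriharmonic function to $\phi_t$ so that $|\phi_t-\psi_t|\lesssim S^{\delta_i}$ on $B_{4S}$. Note that $t^{-\sigma}S^2\leq S^{-1}$. So by Lemma \ref{L_Compare}(c), on the cylinder $B_{3S}$ of $X_i$,
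\[
|\phi_t-\phi_i|\lesssim S^{\delta_i},\qquad |\phi_t|\lesssim S^2 .
\]
By (F3), there is a solution $v$ on a domain $B_S\subset W\subset B_{3S}$ of $X_i$ with $v=\phi_t$ on $\p W$. By Lemma \ref{L_Compare}(b), the functions $(1\pm Ct^{-\sigma})\phi_t$ are a subsolution and a supersolution. Hence $|v-\phi_t|\lesssim t^{-\sigma}S^2\leq S^{-1}$. Applying Lemma \ref{L_Stable} to $v$ on $X_i$, we obtain
\begin{equation}\label{E_Core}
[\phi_t-\phi_i]_{4L}\lesssim L^\beta S^{\delta_i-\beta}+S^{-1}=O(t^{-\nu}).
\end{equation}

It remains to bound derivatives. Outside a fixed compact subset of $X_i$, Theorem \ref{Thm_Uniform}(ii) shows that $\omega_t$ and $\omega_i$ are uniformly positive and bounded in every $C^k$ in the charts $U_\pt$. There $R\gtrsim1$. On the compact subset, the same holds in fixed charts by Lemma \ref{L_Core}, the potentials being bounded modulo pluriharmonic functions by Theorem \ref{Thm_Uniform}(i).

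Let $h\in\HH$ attain the minimum in \eqref{E_Core}. In each of these charts, $\phi_t-\phi_i-h$ is $O(t^{-\nu})$, and its Laplacian is bounded in every $C^k$. So it is itself bounded in every $C^k$, and interpolation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_2}]
The first assertion is Theorem \ref{Thm_Glue}. For the second, choose $\frac{p-q}p<\sigma_i<\theta_i$, so that $U_{i,t}$ shrinks to $S_i$ in the coordinates of $X_t'$ as well. Any compact subset of $X_i$ eventually lies in the core, where $(F_{i,t}^{-1})^*(t^{2\theta_i}\omega_t^\#)=\omega_i$.
\end{proof}

\section{Bubble trees}\label{S_5}

In bubble coordinates, the roots outside one cluster simply escape to infinity. The same happens at each leaf of the trees of nested clusters in \cite[\S5]{Yan}. The next statement identifies all these limits at once, with no condition on the relative speeds of the roots.

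\begin{prop}
Let $Q_k$ and $Q_\infty$ be nonconstant polynomials of degree less than $p$, with simple roots. If the coefficients of $Q_k$ converge to those of $Q_\infty$, whose degree may be smaller, then $\ddb\phi_{Q_k}\to\ddb\phi_{Q_\infty}$ smoothly on compact sets.
\end{prop}

\begin{proof}
The hypersurfaces converge smoothly on compact sets. The roots of $Q_k$ tend to the roots of $Q_\infty$ or to infinity, so the functions $\ell$ and $\psi$ converge locally uniformly. Let $\delta$ be the exponent belonging to $Q_\infty$. Theorem \ref{Thm_Uniform}(i) gives $[\phi_{Q_k}-\psi_{Q_k}]_s\lesssim s^\delta$ for $s_*\leq s\leq S_k$, where $S_k\to\infty$.

Step 2 of the proof of Theorem \ref{Thm_Uniform} now applies to this sequence, with uniform constants. After subtracting elements of $\HH$, every subsequence has a further subsequence that converges smoothly to a solution $v$ on $X_{Q_\infty}$, with $v-\psi_{Q_\infty}=O(\rho^\delta)$. By Theorem \ref{Thm_Uniform}(iv), $\ddb v=\ddb\phi_{Q_\infty}$.
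\end{proof}

\end{document}
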